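\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}

\begin{document}
\title{The Bogomolny Equation on $\IR^3$ with a Knot Singularity: Short Proofs of Fredholmness and Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Abstract}

Smooth monopoles on $\IR^3$ are a classical subject; see \cite{JT}. Sun \cite{Sun} introduced monopoles that are singular along a smooth knot $K$, with monodromy $\gamma\in(0,\frac12)$ around the knot and with mass $M>0$ and charge $k$ at infinity. For $\gamma\neq\frac14$ he proved that the linearized equation is Fredholm between two Hilbert spaces $\IH$ and $\IL$, and that solutions of every charge exist when $M$ is large. This paper gives short proofs of both theorems and removes the assumption that $M$ is large.

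Sections 1--3 prove the Fredholm theorem (Theorem \ref{fredholm}). The spaces are Sun's, and so is the outline: an a priori estimate, then a cut-off argument for the cokernel. The hard step is the estimate near the knot. It is obtained in \cite{Sun} from radial inequalities for each Fourier mode, and it also fits into Mazzeo's edge calculus \cite{Maz}. We show that in a rotating frame the leading operator is a sum of two terms that are orthogonal in $\IL$, so the estimate is Pythagoras' theorem. One product inequality then handles all admissible configurations, at the knot and at infinity together.

Section 4 proves existence for every $M>0$ (Theorem \ref{exist}). As in \cite{Sun}, the method is Taubes' gluing \cite{JT}. The boundary estimates of \cite[Sections 4.2--4.3]{Sun}, which are the source of the large mass assumption, are replaced by one integration by parts at the flat model. The reason behind it is that a self-adjoint operator has no nonzero imaginary eigenvalue. Self-adjoint Dirac operators with flux along a knot were studied by Portmann, Sok and Solovej \cite{PSS}, although we do not need their results. Besides textbook analysis, we quote only the existence and decay of smooth monopoles on $\IR^3$.

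Section 5 concerns a further claim of \cite{Sun}: that a solution with curvature in $\IL$ either is smooth across the knot or has a constant monodromy there. We give an abelian counterexample to this claim. The two theorems above do not depend on it. The asymptotic expansions of \cite[Section 7]{Sun} are not treated here.

\section{Introduction and set-up}

The letter $C$ denotes a constant whose value may vary, and $\|\cdot\|_p$ is the Euclidean $L^p$ norm. We normalize $su(2)$ so that the bracket is twice a cross product. Fix a unit vector $\sigma\in su(2)$. Then $J=[\sigma,\cdot]$ is skew, with eigenvalues $0,\pm2i$.

\subsection{The equation and its linearization}

A configuration $\Psi=A+\Phi$ consists of a $1$-form and a function, both with values in $su(2)$. The Bogomolny equation is $V(\Psi):=*F_A-d_A\Phi=0$. For $\psi=a+\phi$ put
\[
D_A\psi=*d_Aa-d_A\phi+*d_A{*a},\qquad L^{\pm}_\Psi=D_A\pm[\Phi,\cdot],
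\]
and let $Q$ be the symmetric bilinear map with $Q(\psi,\psi)=\frac12*[a\wedge a]-[a,\phi]$. The equation $V(\Psi+\psi)=0$ and the gauge condition $*d_A{*a}+[\Phi,\phi]=0$ together read
\begin{equation}\label{eq}
V(\Psi)+L^+_\Psi\psi+Q(\psi,\psi)=0 .
\end{equation}
The operator $L_\Psi^+$ is called $\tilde L_\Psi$ in \cite{Sun}, and $L^-_\Psi$ is its formal adjoint.

Let $\tau_1,\tau_2,\tau_3=\tau_1\tau_2$ be the imaginary quaternion units. We identify vectors and covectors with imaginary quaternions, and $\psi$ with $-\phi+\sum a_j\tau_j$. Then $D_A=\sum\tau_j\nabla_{A,j}$. Expanding $L^\mp_\Psi L^\pm_\Psi$ gives the Weitzenb\"ock formula: for smooth $\Psi$ and compactly supported $\psi$,
\begin{equation}\label{weitz}
\|L^\pm_\Psi\psi\|_2^2=\|\nabla_A\psi\|_2^2+\|[\Phi,\psi]\|_2^2+\sum_j\int\big\langle\psi,\tau_j[(*F_A\pm d_A\Phi)_j,\psi]\big\rangle .
\end{equation}

\subsection{The model configuration}

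Let $X=\IR^3\setminus K$ and $r=|x|$. Let $\rho$ be the distance to $K$ and $N_\delta=\{\rho<\delta\}$. Fix a thin tube $N_\epsilon$ and a large ball $B_R$ containing it. Parametrize $K$ by arc length $s$. The tube has coordinates
\[
x=K(s)+\rho\cos\theta\;n_1(s)+\rho\sin\theta\;n_2(s),
\]
where $(n_1,n_2,K')$ is a positive orthonormal frame. We use the Seifert framing, so that $d\theta$ extends to a closed $1$-form on $X$ supported in $B_R$.

Fix $M>0$, an integer $k\ge0$, and a smooth map $e$ of degree $k$ from $S^2$ to the unit sphere of $su(2)$. The target is oriented so that smooth monopoles have non-negative degree, and $e=\sigma$ when $k=0$. Regard $e$ as a function of $x/r$. Let $\chi$ be a cut-off function equal to $0$ on $B_R$ and to $1$ outside $B_{2R}$. The models are
\[
\Psi_0=\gamma\sigma\,d\theta+M\sigma,\qquad
\Psi_k=(1-\chi)\Psi_0+\chi\big(\tfrac14[de,e]+Me\big).
\]
Outside $B_{2R}$ the connection of $\Psi_k$ satisfies $d_Ae=0$. Its curvature there is therefore a multiple of $e$, and it is $O(r^{-2})$.

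\subsection{The spaces $\IH$ and $\IL$}

Put $w=\min(1,\rho/\epsilon)$ and define
\[
\|f\|_\IL^2=\int w|f|^2,\qquad
\|\psi\|_\Psi^2=\int w\big(|\nabla_A\psi|^2+|[\Phi,\psi]|^2\big)+\int_{N_\epsilon}w^{-1}|\psi|^2 .
\]

\begin{definition}
The spaces $\IL$ and $\IH$ are the completions of $C_c^\infty(X)$ for $\|\cdot\|_\IL$ and $\|\cdot\|_\IH:=\|\cdot\|_{\Psi_k}$. A configuration $\Psi$ is \emph{admissible} if $\Psi-\Psi_k\in\IH$.
\end{definition}

Kato's inequality gives $\|d(w^{1/2}|\psi|)\|_2\le C\|\psi\|_\Psi$. By the Sobolev and Hardy inequalities on $\IR^3$,
\begin{equation}\label{sob}
\|w^{1/2}\psi\|_6+\|r^{-1}w^{1/2}\psi\|_2\le C\|\psi\|_\Psi\qquad(\psi\in C_c^\infty(X)),
\end{equation}
with $C$ independent of $\Psi$.

For large $n$, fix cut-off functions $\eta_n$ equal to $1$ on $B_n\setminus N_{2/n}$ and supported in $B_{2n}\setminus N_{1/n}$, with $|d\eta_n|\le Cn$ on $N_{2/n}$ and $|d\eta_n|\le C/n$ elsewhere. In particular $|d\eta_n|\le C/w$. Multiplying by $\eta_n$ shows that $\IH$ contains every $\psi\in W^{1,2}_{\rm loc}(X)$ that has finite norm and is in $L^6$ near infinity.

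The $L^2$ pairing identifies the dual of $\IL$ with $\IL^*=\{\xi:\int w^{-1}|\xi|^2<\infty\}$. By dominated convergence,
\begin{equation}\label{cut}
\int|d\eta_n|\,|\xi|^2\longrightarrow0\qquad(\xi\in\IL^*).
\end{equation}

We also allow $K$ to be empty. In that case $w=1$, the tubes are empty, and the term $\gamma\sigma\,d\theta$ is omitted.

\begin{remark}
These definitions agree with those of \cite{Sun}. There are three apparent differences.

First, the norm there uses $\nabla$ in place of $\nabla_A$, and treats the zeroth order term differently on a bounded set. It also satisfies \eqref{sob}, and the model connection is $O(1/\rho)$, so the two norms are equivalent. Second, the model Higgs field there contains a multiple of $\chi e/r$. This term lies in $\IH$.

Third, for $k\ge2$ the explicit map $e_0$ used there is only Lipschitz at the poles, with second derivatives bounded by $C$ over the distance to the poles. Choose $e$ uniformly close to $e_0$ and equal to it at the poles. The shortest rotation from $e_0$ to $e$ is conjugation by $\exp\nu$, where $\nu=c(\langle e_0,e\rangle)[e_0,e]$ with $c$ smooth and $c(1)=\frac14$. Apply the gauge transformation $\exp(\chi\nu)$ to the model built from $e_0$. The result is affine in $de_0$, with coefficients smooth in $(x,e_0)$, and the coefficient of $de_0$ vanishes where $e_0=e$. It is therefore locally Lipschitz on $X$. Outside $B_{2R}$ it makes $e$ parallel, so it differs from $\Psi_k$ by a multiple of $e$ that is homogeneous of degree $-1$. Hence it is admissible, and $\exp(\chi\nu)$ identifies the two settings.
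\end{remark}

\subsection{The product inequality}

We write $[\psi_1,\psi_2]$ for the array of all brackets of a component of $\psi_1$ with a component of $\psi_2$. Both $Q(\psi_1,\psi_2)$ and $(L^\pm_{\Psi+\psi_1}-L^\pm_\Psi)\psi_2$ are constant linear functions of this array.

\begin{lemma}\label{product}
\begin{enumerate}
\item[(a)] For $\psi_1,\psi_2\in C_c^\infty(X)$,
\[
\|[\psi_1,\psi_2]\|_\IL\le C\|\psi_1\|_\Psi\|\psi_2\|_\Psi ,
\]
where $C$ depends on $\Psi$ only through the volume of $\{|\Phi|<M/2\}$, assumed finite.
\item[(b)] For $\xi\in\IH$, the map $\psi\mapsto[\xi,\psi]$ is compact from $\IH$ to $\IL$.
\item[(c)] If $\Psi$ is admissible, then $\|\cdot\|_\Psi$ is equivalent to $\|\cdot\|_\IH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $E=N_\epsilon\cup\{|\Phi|<M/2\}$. Let $g_i$ be $|\psi_i|$ on $E$, and the length of the part of $\psi_i$ orthogonal to $\Phi$ off $E$. Then $\|w^{-1/2}g_i\|_2\le C\|\psi_i\|_\Psi$. On $N_\epsilon$ and off $E$ this follows from the definition of the norm, and on $E\setminus N_\epsilon$ from H\"older's inequality and \eqref{sob}. Hence
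\[
\|g_i\|_3^2\le\|w^{-1/2}g_i\|_2\,\|w^{1/2}g_i\|_6\le C\|\psi_i\|_\Psi^2 .
\]
Multiples of $\Phi$ commute, so $|[\psi_1,\psi_2]|\le C(|\psi_1|g_2+g_1|\psi_2|)$. Now use $\|w^{1/2}|\psi_i|g_j\|_2\le\|w^{1/2}\psi_i\|_6\|g_j\|_3$.

(b) For $\xi\in C_c^\infty(X)$ this is Rellich's theorem. By (a), the general case is a limit of these in operator norm.

(c) Write $\xi=\Psi-\Psi_k$ as a small element of $\IH$ plus an element of $C_c^\infty(X)$. Then (a) gives
\[
\big|\,\|\psi\|_\Psi-\|\psi\|_\IH\big|\le C\|[\xi,\psi]\|_\IL\le\tfrac12\|\psi\|_\IH+C_\xi\|w^{1/2}\psi\|_6 .
\]
By \eqref{sob}, either norm controls the last term.
\end{proof}

\section{The estimate near the knot}

In this section $L^\pm=L^\pm_{\Psi_k}$.

\begin{proposition}\label{local}
Suppose $\gamma\ne\frac14$ and $\delta$ is small enough. Then $\|\psi\|_\IH\le C\|L^\pm\psi\|_\IL$ for all $\psi\in C_c^\infty(N_\delta\setminus K)$.
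\end{proposition}

\begin{proof}
\textbf{Step 1: rotate the frame.} Choose a smooth path of unit quaternions $q_0(s)$ that conjugates $(\tau_1,\tau_2,\tau_3)$ to $(n_1,n_2,K')$. Then $q=q_0(s)\exp(\theta\tau_3/2)$ conjugates $(\tau_1,\tau_2,\tau_3)$ to the orthonormal frame $(\partial_\rho,\rho^{-1}\partial_\theta,K')$. Write
\[
\psi=\rho^{-1/2}q\,u .
\]
Like $q$, the function $u$ changes sign when $\theta$ increases by $2\pi$, and it is periodic up to sign in $s$. These signs cancel in quadratic expressions, so integration by parts produces no boundary terms. Put
\[
\nabla_\theta=\partial_\theta+\gamma J,\qquad P=\tau_1\partial_\rho+\tau_3\partial_s,\qquad\Theta=\tau_2\nabla_\theta .
\]
Since $\partial_s=K'+O(\rho)$ as vector fields,
\begin{equation}\label{normal}
L^\pm\psi=\rho^{-1/2}q\,\big(Pu+\rho^{-1}\Theta u\big)+O\big(\rho|\nabla_A\psi|+|\psi|\big).
\end{equation}
Here the term $-\tau_1u/2\rho$, from differentiating $\rho^{-1/2}$, has cancelled the term $\tau_2\tau_3u/2\rho$, from differentiating $q$ in $\theta$. The error in \eqref{normal} has $\IL$ norm at most $C\delta\|\psi\|_\IH$.

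In the rest of the proof we integrate against $d\rho\,d\theta\,ds$. The Euclidean measure is comparable to $\rho\,d\rho\,d\theta\,ds$, so it suffices to prove, with $C$ independent of $\delta$, that
\begin{equation}\label{goal}
\int\rho\big(|\partial_\rho u|^2+|\partial_su|^2\big)+\rho^{-1}\big(|\nabla_\theta u|^2+|u|^2\big)\le C\int\rho\,|Pu+\rho^{-1}\Theta u|^2 .
\end{equation}

\textbf{Step 2: expand the square.} The cross term on the right is $2\int\langle Pu,\Theta u\rangle$, with no weight. It vanishes because $P$ and $\Theta$ are symmetric and anticommute. Thus
\begin{equation}\label{pyth}
\int\rho\,|Pu+\rho^{-1}\Theta u|^2=\int\rho\,|Pu|^2+\int\rho^{-1}|\nabla_\theta u|^2 .
\end{equation}
On antiperiodic functions, $\nabla_\theta$ has eigenvalues $i(m+\frac12+2\gamma j)$ with $m\in\IZ$ and $j\in\{0,\pm1\}$. Therefore
\[
\int\rho^{-1}|\nabla_\theta u|^2\ge\big(\tfrac12-2\gamma\big)^2\int\rho^{-1}|u|^2 .
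\]
This bounds the last two terms on the left of \eqref{goal}. For the first two, put $v=\rho^{1/2}u$. Since $P^2=-\partial_\rho^2-\partial_s^2$,
\[
\int|\partial_\rho v|^2+|\partial_sv|^2=\int|Pv|^2\le2\int\rho|Pu|^2+\frac12\int\rho^{-1}|u|^2 .
\]
As $\rho^{1/2}\partial_\rho u=\partial_\rho v-\frac12\rho^{-1/2}u$, inequality \eqref{goal} follows.
\end{proof}

\begin{remark}
The substitution comes from conformal geometry. Dividing the metric by $\rho^2$ turns the complement of a line into the product of a hyperbolic plane and a circle. This is a familiar device for line defects in physics; compare \cite{Kap}. By the conformal covariance of the Dirac operator \cite{Hit}, Sun's weighted spaces become the unweighted spaces of this product, and \eqref{pyth} is the usual splitting of the square of the Dirac operator on a product.
\end{remark}

\section{The Fredholm theorem and the moduli space}

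\subsection{The global estimate}

We keep the notation $L^\pm=L^\pm_{\Psi_k}$.

\begin{lemma}\label{global}
Suppose $\gamma\neq\frac14$. There is a compact set $S\subset X$ such that
\[
\|\psi\|_\IH\le C\big(\|L^\pm\psi\|_\IL+\|\psi\|_{L^2(S)}\big)\qquad(\psi\in\IH).
\]
\end{lemma}

\begin{proof}
We may assume $\psi\in C_c^\infty(X)$. Take $\delta$ from Proposition \ref{local}.

Suppose first that $\psi$ vanishes on $N_{\delta/2}$, so that $w$ is bounded below on its support. Outside $B_{2R}$ we have $d_A\Phi=0$, and $F_A$ is an $O(r^{-2})$ multiple of $e$. The last integrand in \eqref{weitz} is therefore bounded by $\frac12|[\Phi,\psi]|^2$ outside a large closed ball $B$. On $S=B\setminus N_{\delta/2}$ it is bounded by $C|\psi|^2$. So \eqref{weitz} gives the estimate.

In general, choose $\zeta\in C_c^\infty(N_\delta)$ equal to $1$ on $N_{\delta/2}$. Apply Proposition \ref{local} to $\zeta\psi$ and the preceding case to $(1-\zeta)\psi$. The commutator $[L^\pm,\zeta]$ is multiplication by $d\zeta$, which is bounded and supported in $S$.
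\end{proof}

\subsection{The Fredholm theorem}

\begin{theorem}\label{fredholm}
Suppose $\gamma\in(0,\frac12)$, $\gamma\ne\frac14$, $M>0$ and $k\geq0$. For every admissible $\Psi$, the operator $L^+_\Psi:\IH\to\IL$ is Fredholm. The same holds when $K$ is empty.
\end{theorem}

\begin{proof}
By Lemma \ref{product}(b), $L^+_\Psi-L^+$ is compact, so it suffices to treat $L^+$. The restriction map $\IH\to L^2(S)$ is compact. By Lemma \ref{global}, both $L^+$ and $L^-$ therefore have closed range and finite dimensional kernel.

Let $\xi\in\IL^*$ annihilate the range of $L^+$. Then $L^-\xi=0$ on $X$, and $\xi$ is smooth by elliptic regularity. Moreover
\[
\|L^-(\eta_n\xi)\|_\IL^2=\int w|d\eta_n|^2|\xi|^2\le C\int w^{-1}|\xi|^2 .
\]
By Lemma \ref{global} the sequence $\eta_n\xi$ is bounded in $\IH$. Passing to a weak limit gives $\xi\in\IH$. So the annihilator of the range lies in the finite dimensional kernel of $L^-$ on $\IH$.
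\end{proof}

\begin{corollary}
Suppose $\gamma\neq\frac14$ and $\Psi$ is an admissible solution. The small solutions $\psi\in\IH$ of \eqref{eq} correspond bijectively to the zeros of a real analytic map from a neighbourhood of $0$ in $\ker L_\Psi^+$ to $\operatorname{coker}L^+_\Psi$.
\end{corollary}

\begin{proof}
By Lemma \ref{product}, the left side of \eqref{eq} is a continuous polynomial map $\IH\to\IL$. Its derivative at $0$ is Fredholm. Solve the component of the equation in the range of $L^+_\Psi$ by the analytic implicit function theorem. The remaining component is the required map.
\end{proof}

The extra gauge condition of \cite[Section 3.3]{Sun} adds one bounded linear functional to $L_\Psi^+$. The theorem and the corollary hold equally for the enlarged operator.

\section{Existence of solutions for every mass}

Throughout this section $\gamma\ne\frac14$, and $M>0$ is arbitrary. We show that the linearization is onto at the flat model and at a smooth monopole. We then place the monopole far from the knot and patch the two right inverses.

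\subsection{The flat model has no cokernel}

\begin{proposition}\label{flat}
For $k=0$, the operator $L^+_{\Psi_0}:\IH\to\IL$ has a bounded right inverse $G_0$.
\end{proposition}

\begin{proof}
The range is closed by Theorem \ref{fredholm}. Let $\xi\in\IL^*$ annihilate it. Then $\xi$ is smooth on $X$ and $D_A\xi=MJ\xi$, where $A=\gamma\sigma\,d\theta$. The symmetric operator $D_A$ commutes with the skew operator $J$, so
\[
0=\int\langle D_A(\eta_n\xi),J\eta_n\xi\rangle=M\int\eta_n^2|J\xi|^2+\int\langle d\eta_n\cdot\xi,\eta_nJ\xi\rangle .
\]
The last term tends to $0$ by \eqref{cut}. Hence $J\xi=0$, and $\xi$ solves the untwisted equation $D\xi=0$ on $X$, where $D=\sum\tau_j\partial_j$.

Any test section $\psi\in C_c^\infty(\IR^3)$ lies in $\IL^*$, because $1/\rho$ is locally integrable. By \eqref{cut} and the Cauchy--Schwarz inequality,
\[
\int\langle\xi,D\psi\rangle=\lim_{n\to\infty}\int\langle\xi,D(\eta_n\psi)\rangle=0 .
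\]
So $D\xi=0$ on all of $\IR^3$. Thus $\xi$ is harmonic and square integrable, and it vanishes.
\end{proof}

\subsection{A distant smooth monopole}

We quote the following classical result \cite[Chapter IV]{JT}.

\begin{quote}
For every $M>0$ and $k\ge0$ there is a smooth solution $A+\Phi$ of the Bogomolny equation on $\IR^3$ such that $|\Phi|\to M$ uniformly at infinity, $\Phi/|\Phi|$ has degree $k$ on large spheres, and $|F_A|=|d_A\Phi|=O(r^{-2})$.
\end{quote}

Fix one such monopole. The next lemma puts its standard properties in the form that we need. We write $\IH'$ and $\|\cdot\|'$ for the space and the norms belonging to the empty knot.

\begin{lemma}\label{monopole}
For each $T>R$, a translation and a smooth gauge transformation take the monopole to a configuration $\Psi'=A'+\Phi'$ such that:
\begin{enumerate}
\item[(a)] $\Psi'$ is admissible for the empty knot;
\item[(b)] $|\Psi'-M\sigma|\le T^{-4}$ on $B_{T^3}$;
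\item[(c)] $L^+_{\Psi'}:\IH'\to L^2$ has a right inverse $G'$ with $\|G'f\|'_{\Psi'}\le C\|f\|_2$, where $C$ is independent of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show that every translate has an admissible gauge. The equation and the Bianchi identity give $L^+_{A+\Phi}(d_A\Phi)=0$. Applying \eqref{weitz} to $\eta_nd_A\Phi$ shows that $\nabla_Ad_A\Phi\in L^2$.

It suffices to work outside a large ball. There $\Phi/|\Phi|$ is homotopic to $e$. Lifting the homotopy to $SU(2)$ gives a gauge transformation that makes $\Phi=|\Phi|e$. It is homotopic to the identity, so it extends over the ball. Write
\[
A=A_k+be+a,\qquad A_k=\tfrac14[de,e],\qquad a\perp e .
\]
Then $a=\frac14[e,d_Ae]$ with $e=\Phi/|\Phi|$, so $a=O(r^{-2})$ and $\nabla_Aa\in L^2$. Also
\[
db=\langle F_A-F_{A_k}-\tfrac12[a\wedge a],e\rangle\in L^2 .
\]
Extend $b$ smoothly to $\IR^3$. The Fourier transform gives a smooth coclosed $b_1\in L^6$ with $db_1=db$ and $\nabla b_1\in L^2$. Write $b-b_1=dh$. The gauge transformation $\exp(he)$, cut off inside a ball, replaces $b$ by $b_1$ and preserves the bounds on $a$. After this change $\nabla_{A_k}a=\nabla_Aa-[b_1e+a,a]\in L^2$, since $a\in L^3\cap L^4$. Finally, $|\Phi|-M$ is $O(r^{-1})$ with gradient $O(r^{-2})$. So the difference from the model lies in $\IH'$.

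(b) Translate the monopole so far that $|F_A|$, $|d_A\Phi|$ and $\big||\Phi|-M\big|$ are as small as we please on $B_{T^3}$. The radial gauge in which $\Phi(0)$ is a positive multiple of $\sigma$ then satisfies (b). A gauge transformation on a closed ball extends to one equal to the identity outside a larger ball, so (a) can be kept.

(c) The range is closed by Theorem \ref{fredholm}. If $\xi\in L^2$ annihilates it, then $L^-_{\Psi'}\xi=0$. The last term of \eqref{weitz} vanishes for $L^-_{\Psi'}$, so
\[
\|\eta_n\xi\|_6\le C\|\eta_n\xi\|'_{\Psi'}=C\|d\eta_n\cdot\xi\|_2\longrightarrow0 .
\]
Thus $\xi=0$ and the operator is onto. By Lemma \ref{product}(c), $\IH'$ is the completion of $C_c^\infty(\IR^3)$ for $\|\cdot\|'_{\Psi'}$. Translations and gauge transformations are isometries for these norms, so one right inverse can be transported to every $T$.
\end{proof}

\subsection{Gluing}

\begin{theorem}\label{exist}
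Suppose $K$ is a smooth knot, $\gamma\in(0,\frac12)$ and $\gamma\neq\frac14$. For every $M>0$ and every integer $k\ge0$, the Bogomolny equation has a smooth admissible solution on $\IR^3\setminus K$ at which the linearization $L^+:\IH\to\IL$ is onto.
\end{theorem}

\begin{proof}
All constants in this proof are independent of the large parameter $T$.

\textbf{Step 1: the approximate solution.} Take $\Psi'$ from Lemma \ref{monopole} and put
\[
\Psi=\Psi'+\gamma\sigma\,d\theta .
\]
This configuration is admissible. It equals $\Psi'$ outside $B_R$, and $|\Psi-\Psi_0|\le T^{-4}$ on $B_{T^3}$. Its error
\[
V(\Psi)=\gamma*[A'\wedge\sigma\,d\theta]-\gamma[\sigma,\Phi']\,d\theta
\]
is supported in $B_R$ and bounded by $CT^{-4}/w$. Hence $\|V(\Psi)\|_\IL\le CT^{-4}$. The volume of $\{|\Phi'|<M/2\}$ does not depend on $T$, so Lemma \ref{product}(a) holds for $\Psi$ with a uniform constant.

\textbf{Step 2: the right inverse.} We use logarithmic cut-offs, as in \cite[Chapter 7]{DK}. Let $\beta_0$ be $1$ on $B_{T^2}$ and $0$ outside $B_{T^3}$. Let $\beta'$ be $0$ on $B_T$ and $1$ outside $B_{T^2}$. Interpolate both linearly in $\log r$, so that
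\[
\|d\beta_0\|_3+\|d\beta'\|_3\le C(\log T)^{-2/3}.
\]
Split $f\in\IL$ as $f_0+f'$, its restrictions to $B_{T^2}$ and to the complement, and set
\[
\tilde Gf=\beta_0G_0f_0+\beta'G'f'\in\IH .
\]
Then
\[
L^+_\Psi\tilde Gf-f=d\beta_0\cdot G_0f_0+d\beta'\cdot G'f'+(L^+_\Psi-L^+_{\Psi_0})(\beta_0G_0f_0).
\]
By H\"older's inequality and \eqref{sob}, the first two terms have $\IL$ norm at most $C(\log T)^{-2/3}\|f\|_\IL$. The third has $\IL$ norm at most
\[
CT^{-4}\operatorname{vol}(B_{T^3})^{1/3}\|w^{1/2}G_0f_0\|_6\le CT^{-1}\|f\|_\IL .
\]
The same three bounds give $\|\tilde Gf\|_\Psi\le C\|f\|_\IL$. So for large $T$, the operator $G=\tilde G(L^+_\Psi\tilde G)^{-1}$ is a right inverse of $L^+_\Psi$ with $\|Gf\|_\Psi\le C\|f\|_\IL$.

\textbf{Step 3: the correction.} Take $\kappa\in\ker L^+_\Psi$, for example $\kappa=0$. For $\psi=\kappa+Gf$, equation \eqref{eq} becomes
\[
f=-V(\Psi)-Q(\kappa+Gf,\kappa+Gf).
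\]
If $T$ is large and $\|\kappa\|_\Psi$ is small, Lemma \ref{product}(a) shows that the right side is a contraction of a small ball in $\IL$. Its fixed point gives an admissible solution $\Psi+\psi$, with $\|\psi\|_\Psi\le C(T^{-4}+\|\kappa\|_\Psi)$.

Since $\psi\in L^6_{\rm loc}$, elliptic regularity for \eqref{eq} gives $\psi\in W^{1,3}_{\rm loc}$, then $\psi\in W^{1,p}_{\rm loc}$ for all finite $p$, and then smoothness on $X$. By Lemma \ref{product}(a), $L^+_{\Psi+\psi}G$ is within $C\|\psi\|_\Psi<1$ of the identity. So $L^+_{\Psi+\psi}$ is onto.
\end{proof}

Different $\kappa$ give different $\psi$, because $\kappa=\psi-GL^+_\Psi\psi$. Thus, as in \cite[Section 4.4]{Sun}, each point of a neighbourhood of $0$ in $\ker L^+_\Psi$ yields its own solution of \eqref{eq}.

\section{A counterexample on regularity near the knot}

The theorem that opens \cite[Section 6]{Sun} states that a smooth solution with $\int_{N_{\epsilon}}\rho|F_A|^2<\infty$ either extends smoothly across $K$, or is gauge equivalent near $K$ to the model plus an element of $\IH$, for some constant $\gamma$. A line of magnetic charge along $K$ shows that this needs a further hypothesis.

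\begin{proposition}
For every knot and every $M>0$ there is a smooth solution on $X$, with $F_A\in\IL$ and $|\Phi|\to M$ at infinity, that has the following properties. Its curvature is unbounded near $K$, and in no gauge is there a constant $\gamma$ with $\int_{N_\epsilon}\rho^{-1}|A-\gamma\sigma\,d\theta|^2<\infty$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a smooth function on $K$ with mean zero, not identically zero. Put
\[
U(x)=\int_K\frac{\lambda(s')\,ds'}{4\pi|x-K(s')|}.
\]
This function is harmonic on $X$. At infinity $U\to0$ and $dU=O(r^{-3})$. In the tube, $|x-K(s')|^2\ge c(\rho^2+|s-s'|^2)$, where $|s-s'|$ is the distance along $K$. So $|dU|\le C/\rho$. Substituting $s'=s+\rho t$ and using dominated convergence gives
\begin{equation}\label{flux}
\lim_{\rho\to0}\rho\,\partial_\rho U=-\frac{\lambda(s)}{4\pi}\int_\IR\frac{dt}{(1+t^2)^{3/2}}=-\frac{\lambda(s)}{2\pi}.
\end{equation}
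The closed form $*dU$ has zero flux through a large sphere, and this sphere generates $H_2(X)$. So $*dU=db$ for a smooth $1$-form $b$ on $X$. Then
\[
A=b\sigma,\qquad\Phi=(M+U)\sigma
\]
is a solution with $F_A\in\IL$. By \eqref{flux}, its curvature is unbounded.

Let $h(\rho,s)$ be the integral of $b$ around the meridian at $(\rho,s)$. The holonomy in the adjoint representation has trace $1+2\cos2h$, which is gauge invariant. Stokes' theorem on $\partial N_\rho$ and \eqref{flux} give
\begin{equation}\label{hol}
h(\rho,s)-h(\rho,0)\longrightarrow\pm\int_0^s\lambda\qquad(\rho\to0),
\end{equation}
with a sign fixed by the orientations.

Suppose that in some gauge $A=\gamma\sigma\,d\theta+a$ with $\int|a|^2\,d\rho\,d\theta\,ds<\infty$. Comparing parallel transports gives $|\cos2h-\cos4\pi\gamma|\le C\rho\int|a|\,d\theta$, and so
\[
\iint\rho^{-2}|\cos2h-\cos4\pi\gamma|^2\,d\rho\,ds<\infty .
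\]
Choose $\rho_n\to0$ such that $\cos2h(\rho_n,\cdot)\to\cos4\pi\gamma$ in $L^2(ds)$ and $h(\rho_n,0)$ converges modulo $\pi$. By \eqref{hol}, $\cos(c\pm2\int_0^s\lambda)$ is independent of $s$ for some constant $c$. This forces $\lambda=0$, a contradiction.
\end{proof}

\end{document}
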